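\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Curves of Quadratic Genus for All Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study the least genus of a curve from which a given linear code is obtained by Goppa's construction. Such a curve always exists (Pellikaan, Shen and van Wee \cite{PSW}), but their construction has genus exponential in the dimension of the code. We show that every code of length $n$ and dimension $k$, $0<k<n$, over any finite field $\Fq$ is obtained from a curve of genus $O(k(n-k))$, with an absolute constant. If the code contains the all-one word, the divisor can be supported at one point. The bound is optimal up to a factor $O(1+\log_qn)$ and an additive term $n$. When $q$ is large in terms of $n$ and $\min(k,n-k)\to\infty$, the genus required by the worst code is $(\frac14+o(1))k(n-k)$.
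\end{abstract}

\section{Introduction}

Since the work of Goppa \cite{Goppa}, algebraic curves have been one of the main sources of linear codes. In fact every linear code comes from a curve. In this paper we determine, up to a logarithmic factor, how large the genus of the curve has to be in the worst case.

Let $X$ be a curve over a field $F$, let $P=(P_1,\dots,P_n)$ be distinct rational points of $X$, and let $G$ be a divisor whose support contains no $P_j$. The Riemann--Roch space $L(G)$ gives the code
\[C(X,P,G)=\{(f(P_1),\dots,f(P_n))\;|\;f\in L(G)\}\subset F^n.\]
We call $(X,P,G)$ a \emph{representation} of this code. No condition is imposed on $\deg G$, so these are the weakly algebraic-geometric representations of \cite{PSW}. It is a \emph{one-point} representation if $G$ is a multiple of a rational point. For a linear code $C$, let $g(C)$ be the least genus of a representation of $C$. Let $g_q(n,k)$ be the maximum of $g(C)$ over all $[n,k]$ codes over $\Fq$, that is, over all $k$-dimensional subspaces of $\Fq^n$.

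Pellikaan, Shen and van Wee \cite{PSW} proved that $g_q(n,k)$ is finite. Their curves pass through all rational points of an affine space of dimension at least $k-1$, so their genus is exponential in $k$. Srinivasan \cite{Srinivasan} gave a short proof of finiteness from Poonen's Bertini theorems, without a bound for the genus. Over an algebraically closed field, the interpolation theorems of Atanasov, Larson and Yang \cite{ALY} and of Larson and Vogt \cite{LV} show that a \emph{general} $[n,k]$ code has a representation of genus about $k(n-k)/4$. They do not apply to a prescribed code, and they do not control the field of definition. To our knowledge no bound for $g_q(n,k)$ polynomial in $n$ was known.

We prove the following for $0<k<n$, with absolute constants $c_1,\dots,c_4>0$.
\begin{enumerate}
\item For every $q$ we have (Theorems \ref{thm:upper} and \ref{thm:lower})
\[c_3\,\frac{k(n-k)}{1+\log_qn}-n\;\le\; g_q(n,k)\;\le\; c_1\,k(n-k).\]
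\item Every $[n,k]$ code over $\Fq$ containing $(1,\dots,1)$ has a one-point representation of genus at most $c_2\,k(n-k)$ (Theorem \ref{thm:onepoint}).
\item If $2\le k\le n-2$ and $q$ is large in terms of $n$, then (Theorem \ref{thm:large})
\[\frac{(k-2)(n-k-2)}{4}\le g_q(n,k)\le \frac{k(n-k)}{4}+c_4\,n\sqrt{\min(k,n-k)}.\]
\end{enumerate}
For the upper bound in 1, we store the columns of a generator matrix in $n$ fibres of a Kummer cover of degree about $k$. The code is then described by a congruence between two functions. A second Kummer cover, of degree 2 or 3, turns the solutions of this congruence into a full Riemann--Roch space. For the upper bound in 3, we build a nodal curve which encodes messages like a linear circuit, and we smooth it without changing the code.

Section 2 collects the standard facts which we use. Section 3 contains the construction for an arbitrary code, and section 4 converts it into a one-point representation. The lower bound is proved in section 5, and large fields are treated in section 6.

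By a curve we mean a smooth, projective, geometrically irreducible one, unless it is called nodal. All constants implied by $O(\cdot)$ are absolute. For a reduced effective divisor $\Delta$ we write $\OO_\Delta$ for the product of the residue fields of its places.

\section{Representations and Kummer covers}

A line bundle $\LL$ on $X$ with trivializations of its fibres at $P_1,\dots,P_n$ defines a code, namely the image of $H^0(X,\LL)$ in $F^n$. This code is $C(X,P,G)$, where $G$ is the divisor of a rational section of $\LL$ with value 1 at every $P_j$. We may therefore use divisors and line bundles interchangeably.

If $X$ has genus $g$ and $C=C(X,P,G)$ is neither $0$ nor $F^n$, the Riemann--Roch theorem gives
\begin{equation}
0\le\deg G\le 2g-2+n.\label{eq:deg}
\end{equation}
A code obtained from $C$ by puncturing or shortening at the $j$-th coordinate is represented on the same curve: we omit $P_j$, and for shortening we also replace $G$ by $G-P_j$. The dual code is represented on the same curve as well (\cite{Stichtenoth}, Proposition 2.2.10), so $g(C^\perp)=g(C)$.

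\begin{example}
A generalized Reed--Solomon code has $g(C)=0$. On the other hand, the Hasse--Weil bound gives $g(C)\ge(n-q-1)/(2\sqrt q)$ for every code of length $n$ over $\Fq$.
\end{example}

The next three propositions are forms of known results. The first comes from Serre's class field towers \cite{Serre}, the second is the prime number theorem for ray classes, and the third is the usual decomposition of Riemann--Roch spaces on a Kummer cover (cf.\ Maharaj \cite{Maharaj}). Since we need constants which do not depend on $q$, proofs are included in the Appendix.

\begin{proposition}\label{prop:points}
For every $q$ and every $n\ge1$ there is a curve over $\Fq$ of genus at most $46n$ with at least $n$ rational points.
\end{proposition}

\begin{proposition}\label{prop:primes}
Let $X$ be a curve of genus $g$ over $\Fq$, let $\Delta$ be a reduced effective divisor, possibly zero, and let $v\in\OO_\Delta^\times$. Let $H$ be a divisor with support disjoint from $\Delta$ and
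\[\deg H\ge 60(g+\deg\Delta+1).\]
Then there are at least two places $Q$ for which some $w\in\Fq(X)$ satisfies
\[\dv w=Q-H,\qquad w|_\Delta=v.\]
In particular $X$ has places of every degree $d\ge60(g+1)$.
\end{proposition}

\begin{proposition}\label{prop:kummer}
Let $X$ be a curve over $\Fq$ and let $m\ge2$ be prime to $q$. Let $A_0,A_1$ be divisors, and let $E_0\neq0$ and $E_1$ be reduced effective divisors with disjoint supports. Suppose that $w\in\Fq(X)$ satisfies
\[\dv w=m(A_1-A_0)+E_1-E_0.\]
Put $A_i=A_0+i(A_1-A_0)$. Then the following hold.

\noindent (i) The equation $y^m=w$ defines a curve $Y$ and a map $\pi:Y\to X$ of degree $m$, totally ramified over $E_0+E_1$ and unramified elsewhere. We have
\[g(Y)\le m\,g(X)+\frac m2\deg(E_0+E_1).\]

\noindent (ii) Let $\widetilde E_0=\frac1m\pi^*E_0$. For $0\le r<m$,
\[L(\pi^*A_0+r\widetilde E_0)=\bigoplus_{i=0}^{r}y^iL(A_i)\;\oplus\bigoplus_{i=r+1}^{m-1}y^iL(A_i-E_0).\]
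\end{proposition}

\section{Representations for arbitrary codes}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c_1$ such that every $[n,k]$ code $C$ over a finite field, with $0<k<n$, satisfies $g(C)\le c_1k(n-k)$.
\end{theorem}

Three lemmas precede the proof. For $m\ge2$ prime to $q$, put
\[\varphi=1+x+\cdots+x^{m-1},\qquad\Lambda=\Fq[x]/(\varphi).\]
Let $\tau:\Lambda\to\Fq$ send a class to the value at $x=1$ of its representative of degree at most $m-2$.

\begin{lemma}\label{lem:pairing}
Every linear form on $\Lambda$ is $h\mapsto\tau(\eta h)$ for some $\eta\in\Lambda$.
\end{lemma}

\begin{proof}
The radical of the bilinear form $\tau(\eta h)$ is an ideal contained in $\ker\tau$. A non-zero ideal of $\Lambda$ is generated by a factor $\psi$ of $\varphi$ of degree at most $m-2$. Since $\varphi(1)=m\ne0$, we have $\tau(\psi)=\psi(1)\neq0$. Hence the form is non-degenerate.
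\end{proof}

We now consider data $(X,R,\Gamma,\eta,A,A')$ of the following kind. Here $X$ is a curve over $\Fq$, $R=(R_1,\dots,R_n)$ are distinct rational points, $\Gamma$ is a reduced effective divisor containing no $R_j$, and $\eta\in\OO_\Gamma$. The divisors $A,A'$ have non-negative degrees, and their supports are disjoint from $\Gamma$ and $R$. The code of the data is
\begin{equation}
\{(f(R_1),\dots,f(R_n))\;|\;f\in L(A),\ f|_\Gamma=\eta\cdot h|_\Gamma\text{ for some }h\in L(A')\},\label{eq:pair}
\end{equation}
and their size is $N=g(X)+n+\deg\Gamma+\deg A+\deg A'+1$.

\begin{lemma}\label{lem:store}
Every $[n,k]$ code $C$ over $\Fq$ with $k\ge1$ is the code of data of size $O(kn)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:points} there is a curve $Z$ of genus $\gamma\le46n$ with distinct rational points $B_1,\dots,B_n$. Take a divisor $M$ on $Z$ of degree $2\gamma-1+n$ whose support contains no $B_j$. Then the evaluation map $L(M)\to\Fq^n$ is surjective.

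Put $d=60(\gamma+n+1)$ and take a place $Q_0$ of degree $d$. Proposition \ref{prop:primes}, with $H=Q_0$ and $\Delta=\sum B_j$, gives a place $Q_1\ne Q_0$ and a function $b$ such that
\[\dv b=Q_1-Q_0,\qquad b(B_j)=1\quad(1\le j\le n).\]
Choose $m\in\{k+1,k+2\}$ prime to $q$, and let $\pi:X\to Z$ be the cover $x^m=b$. Let $\widetilde Q_0$ be the place over $Q_0$, and put
\[A=\pi^*M+(m-2)\widetilde Q_0,\qquad A'=(k-1)\widetilde Q_0.\]
We apply Proposition \ref{prop:kummer} (ii) with $A_0=A_1=M$ and with $A_0=A_1=0$. Since $M-Q_0$ and $-Q_0$ have negative degrees, we obtain
\[L(A)=\bigoplus_{i=0}^{m-2}x^iL(M),\qquad L(A')=\bigoplus_{i=0}^{k-1}\Fq\,x^i.\]

The fibre of $\pi$ over $B_j$ is $\operatorname{Spec}\Fq[x]/(x^m-1)$. It is the disjoint union of the rational point $R_j$ where $x=1$ and a reduced divisor $\Gamma_j$ with $\OO_{\Gamma_j}=\Lambda$. Put $\Gamma=\sum\Gamma_j$. The restriction of $f=\sum f_ix^i\in L(A)$ to this fibre is the polynomial $\sum f_i(B_j)x^i$, which has degree at most $m-2$. Consequently $L(A)\to\OO_\Gamma=\Lambda^n$ is surjective, and
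\begin{equation}
f(R_j)=\tau(f|_{\Gamma_j})\qquad(f\in L(A)).\label{eq:tau}
\end{equation}

Let $(c_{ij})$, $0\le i\le k-1$, $1\le j\le n$, be a generator matrix of $C$. The elements $1,x,\dots,x^{k-1}$ are linearly independent in $\Lambda$, because $k\le m-1$. By Lemma \ref{lem:pairing} there are $\eta_j\in\Lambda$ with $\tau(\eta_jx^i)=c_{ij}$. Put $\eta=(\eta_1,\dots,\eta_n)$. For every $h=\sum u_ix^i\in L(A')$ there is $f\in L(A)$ with $f|_\Gamma=\eta\cdot h|_\Gamma$. By (\ref{eq:tau}), every such $f$ satisfies
\[f(R_j)=\tau(\eta_jh)=\sum_iu_ic_{ij}.\]
Hence the code (\ref{eq:pair}) is $C$.

Finally $g(X)\le m(\gamma+d)$, $\deg\Gamma=(m-1)n$, $\deg A=m\deg M+(m-2)d$ and $\deg A'=(k-1)d$. All of these are $O(kn)$.
\end{proof}

The pairs $(f,h)$ in (\ref{eq:pair}) are the sections of a vector bundle of rank two. The next lemma is modelled on Schwarzenberger's idea \cite{Schwarzenberger} of writing such a bundle as the direct image of a line bundle on a double cover.

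\begin{lemma}\label{lem:merge}
The code of data of size $N$ has a representation of genus $O(N)$.
\end{lemma}

\begin{proof}
Put $\Delta=\Gamma+\sum R_j$. Let $\xi\in\OO_\Delta$ be equal to $-\eta$ on $\Gamma$ and to $0$ at each $R_j$. Write $\Delta=\Delta_0+\Delta_1$, where $\Delta_0$ is the sum of the places at which $\xi$ vanishes. Choose $e\in\{2,3\}$ prime to $q$ and a place $Q_2$ of degree $100N$. Put
\[H=Q_2+e(A-A')-\Delta_0.\]
Then $97N\le\deg H\le103N$, and the support of $H$ is disjoint from $\Delta_1$. Proposition \ref{prop:primes} gives a place $Q_3\ne Q_2$ and a function $w$ with
\[\dv w=e(A'-A)+(Q_3+\Delta_0)-Q_2,\qquad w|_{\Delta_1}=\xi^e|_{\Delta_1}.\]
The places $Q_2,Q_3$ have degree greater than $\deg\Delta$, so they are not in $\Delta$. Let $\pi:Y\to X$ be the cover $y^e=w$, and let $\widetilde Q_2$ be the place over $Q_2$. We apply Proposition \ref{prop:kummer} with $A_0=A$, $A_1=A'$, $E_0=Q_2$, $E_1=Q_3+\Delta_0$ and $r=1$. It gives $g(Y)=O(N)$ and
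\[L(\pi^*A+\widetilde Q_2)=L(A)\oplus yL(A').\]
Indeed, for $e=3$ the remaining summand is zero because $\deg(2A'-A-Q_2)<0$.

Over each place $\mathfrak p$ of $\Delta$ there is a place $\widetilde{\mathfrak p}$ of $Y$ with the same residue field and with $y(\widetilde{\mathfrak p})=\xi(\mathfrak p)$. For $\mathfrak p$ in $\Delta_1$ this holds because $\xi(\mathfrak p)$ is a simple root of $y^e-w(\mathfrak p)$. For $\mathfrak p$ in $\Delta_0$ it holds because $w$ has a simple zero at $\mathfrak p$. Put
\[P_j=\widetilde R_j,\qquad G=\pi^*A+\widetilde Q_2-\sum_{\mathfrak p\in\Gamma}\widetilde{\mathfrak p}.\]
The $P_j$ are distinct rational points outside the support of $G$. For $f\in L(A)$ and $h\in L(A')$, the function $f+yh$ belongs to $L(G)$ if and only if $f|_\Gamma=\eta\cdot h|_\Gamma$. Its value at $P_j$ is $f(R_j)$. Thus $C(Y,P,G)$ is the code (\ref{eq:pair}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
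Since $g(C)=g(C^\perp)$, we may assume $k\le n/2$. Lemmas \ref{lem:store} and \ref{lem:merge} give $g(C)=O(kn)$, and $kn\le2k(n-k)$.
\end{proof}

\section{One-point representations}

A non-zero code with a one-point representation contains $(1,\dots,1)$. We show that no other condition is needed, even under the genus bound of section 3.

\begin{theorem}\label{thm:onepoint}
There is an absolute constant $c_2$ such that every $[n,k]$ code $C$ over a finite field, with $0<k<n$ and $(1,\dots,1)\in C$, has a one-point representation of genus at most $c_2k(n-k)$.
\end{theorem}

We first produce a rational point whose first non-gap is large.

\begin{lemma}\label{lem:gap}
Let $(X,P,G)$ be a representation of genus $g$ of an $[n,k]$ code $C$ over $\Fq$, with $0<k<n$. Suppose that $X$ has a rational point $P_0$ outside $P$. Then there are a representation $(X',P',G')$ of $C$, a rational point $P_0'$ outside $P'$, and an integer $a=O(g+n)$ such that
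\[L(aP_0')=\Fq,\qquad 0\le2\deg G'<a,\qquad g(X')+n+1\le4a.\]
\end{lemma}

\begin{proof}
Put $d=60(g+n+2)$ and $a=d-1$. By Proposition \ref{prop:primes} there are distinct places $Q_0,Q_1$ of degree $d$ and a function $b$ with $\dv b=Q_1-Q_0$ and $b(P_j)=1$ for $0\le j\le n$. Choose $e\in\{2,3\}$ prime to $q$, and let $\pi:X'\to X$ be the cover $u^e=b$. Let $P_j'$ be the point over $P_j$ where $u=1$, and put $G'=\pi^*G$.

Proposition \ref{prop:kummer} (ii), with $A_0=A_1=E$ and $r=0$, shows that $L(\pi^*E)=L(E)$ whenever $\deg E<d$. By (\ref{eq:deg}) this applies to $G$, so $(X',P',G')$ represents $C$. It also gives $L(aP_0')\subset L(aP_0)$. A non-constant element of $L(aP_0)$ has a pole at every place over $P_0$, and $P_0'$ is not the only such place. Hence $L(aP_0')=\Fq$. The inequalities follow from $0\le\deg G'\le3(2g+n)$ and $g(X')\le3g+3d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onepoint}]
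Apply Theorem \ref{thm:upper} to the $[n+1,k]$ code $C\times\{0\}$ and puncture the last coordinate. This gives a representation of $C$ of genus $O(k(n-k))$ with a spare rational point. Let $X',P',G',P_0',a$ be given by Lemma \ref{lem:gap}. Since $n\le2k(n-k)$, we have $a=O(k(n-k))$.

Choose $m\in\{480,481\}$ prime to $q$ and put $H=m(aP_0'-G')+P_0'$. Then
\[60(g(X')+n+1)\le240a\le\deg H\le ma+1.\]
By Proposition \ref{prop:primes} there are a place $Q\ne P_0'$ and a function $w$ with
\[\dv w=m(G'-aP_0')+Q-P_0',\qquad w(P_j')=1\quad(1\le j\le n).\]
Let $Y\to X'$ be the cover $y^m=w$, and let $P_\infty$ be the rational point over $P_0'$. We apply Proposition \ref{prop:kummer} with $A_0=aP_0'$, $A_1=G'$, $E_0=P_0'$, $E_1=Q$ and $r=1$. For $i\ge2$ we have $\deg A_i\le2\deg G'-a<0$. Therefore $g(Y)=O(a)$ and
\[L((ma+1)P_\infty)=\Fq\oplus yL(G').\]
Evaluation at the points over $P_1',\dots,P_n'$ where $y=1$ gives the code $\Fq\cdot(1,\dots,1)+C$, which is $C$.
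\end{proof}

\section{A lower bound for almost all codes}

Here we show that Theorem \ref{thm:upper} cannot be improved by much.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_3>0$ such that, for all $q$ and $0<k<n$, the proportion of $[n,k]$ codes $C$ over $\Fq$ with
\[g(C)\le c_3\frac{k(n-k)}{1+\log_qn}-n\]
is at most $q^{-k(n-k)/2}$.
\end{theorem}

The proof counts representations. For fixed $q$, the count of curves below is due to de Jong and Katz \cite{dJK} (see also \cite{LT}). We give the argument because we need it uniformly in $q$.

\begin{lemma}\label{lem:count}
There are at most $(q(g+1))^{O(g)}$ isomorphism classes of pairs $(X,P_1)$, where $X$ is a curve of genus $g$ over $\Fq$ and $P_1\in X(\Fq)$.
\end{lemma}

\begin{proof}
There is one class for $g=0$, and there are at most $q^5$ for $g=1$. Let $g\ge2$. Let $\beta$ be the sum of the compactly supported $\ell$-adic Betti numbers of the moduli stack $\mathcal M_{g,1}$ over $\overline{\mathbb F}_q$. The trace formula \cite{Behrend} and Deligne's bound for the weights \cite{Deligne} give
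\[\sum_{(X,P_1)}\frac1{|\Aut(X,P_1)|}\le\beta\,q^{3g-2}.\]
The stack $\mathcal M_{g,1}$ is the complement of a relative normal crossings divisor in a smooth proper Deligne--Mumford stack over $\mathbb Z$. So $\beta$ may be computed over $\mathbb C$.

The space $\mathcal M_{g,1}(\mathbb C)\times\mathbb R_{>0}$ is a union of orbifold cells indexed by the ribbon graphs of genus $g$ with one face and all valences at least 3 \cite{Harer}. Such a graph has $e\le6g-3$ edges and is obtained by pairing the sides of a $2e$-gon. Hence
\[\beta\le\sum_{e=1}^{6g-3}(2e)^e\le(12g)^{6g}.\]
Since $|\Aut X|=O(g^4)$ in every characteristic \cite{StichtenothAut}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $0\le h\le n^2$. An $[n,k]$ code with a representation of genus $g\le h$ is determined by the following choices:
\begin{enumerate}
\item the pair $(X,P_1)$, counted in Lemma \ref{lem:count};
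\item the points $P_2,\dots,P_n$, in at most $((2g+2)q)^{n}$ ways;
\item the degree of the line bundle, in at most $2g+n$ ways by (\ref{eq:deg});
\item a line bundle of this degree, in at most $(1+\sqrt q)^{2g}$ ways;
\item the trivializations, in at most $q^n$ ways.
\end{enumerate}
Summing over $g\le h$, we find at most $(qn)^{c(h+n)}$ such codes, where $c\ge1$ is absolute. Put $c_3=1/(2c)$, and let $h$ be the bound in the theorem. If $h<0$ there is nothing to prove. Otherwise $(qn)^{c(h+n)}=q^{k(n-k)/2}$, while the number of all $[n,k]$ codes is at least $q^{k(n-k)}$.
\end{proof}

\section{The sharp constant for large fields}

For large $q$ we can find the leading term of $g_q(n,k)$.

\begin{theorem}\label{thm:large}
There are an absolute constant $c_4$ and, for each $n$, a number $q_0(n)$ such that for $q\ge q_0(n)$ and $2\le k\le n-2$
\[\frac{(k-2)(n-k-2)}{4}\le g_q(n,k)\le \frac{k(n-k)}{4}+c_4\,n\sqrt{\min(k,n-k)}.\]
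\end{theorem}

We first work over a perfect \emph{pseudo-algebraically closed} field $F$. This means that every geometrically integral $F$-variety has an $F$-point. Such a field is infinite. Vectors are written as rows.

\begin{definition}
A \emph{gate} with $a$ inputs and $b$ outputs consists of a geometrically connected projective nodal curve, distinct smooth rational points $I_1,\dots,I_a$, $J_1,\dots,J_b$, and a line bundle $\LL$ trivialized at these points, such that
\[H^0(\LL(-I_1-\cdots-I_a))=H^1(\LL(-I_1-\cdots-I_a))=0.\]
The genus of the gate is the arithmetic genus of the curve. The gate is \emph{smooth} if the curve is smooth.
\end{definition}

For each $u\in F^a$ a gate has a unique section with values $u$ at the inputs $I_i$. Its values at the outputs $J_j$ are $uM$ for an $a\times b$ matrix $M$, the \emph{matrix} of the gate. In a family of gates the matrix is a morphism from the base to $\Mat_{a\times b}$, by cohomology and base change. A smooth gate with matrix $M$ represents the code $\{(u,uM)\;|\;u\in F^a\}$.

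We use the following case of the theorem of Larson and Vogt (\cite{LV}, Theorem 1.4). Over an algebraically closed field, let $X\subset\mathbb P^r$ be a general non-special curve of genus $h\ge1$ and degree $h+r$, where $r\ge6$. Let $\mathcal N$ be its normal bundle. Then for a general effective divisor $D$ of any given degree, $H^0(\mathcal N(-D))=0$ or $H^1(\mathcal N(-D))=0$.

\begin{lemma}\label{lem:block}
Let $s\ge7$. There is a family of smooth gates of genus $\lfloor s^2/4\rfloor$, with $s$ inputs and $s$ outputs, over a smooth geometrically irreducible $F$-variety $T$, whose matrix map $\mu:T\to\Mat_{s\times s}$ is smooth.
\end{lemma}

\begin{proof}
Put $h=\lfloor s^2/4\rfloor$. Let $\mathcal H$ be the open subscheme of the Hilbert scheme of $\mathbb P^{s-1}$ parametrizing the non-degenerate curves $X$ of genus $h$ and degree $h+s-1$ with $H^1(\OO_X(1))=0$. These curves are linearly normal. The scheme $\mathcal H$ is smooth, because $\mathcal N$ is a quotient of $\OO_X(1)^s$ and so $H^1(\mathcal N)=0$. It is geometrically irreducible, because the universal Picard variety over $\mathcal M_h$ is.

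Let $T_0$ parametrize the tuples $(X;v_1,\dots,v_{2s})$, where $X\in\mathcal H$ and the $v_j\in\mathbb A^s$ are non-zero vectors representing distinct points of $X$. It is smooth and geometrically irreducible. Let $D$ be the sum of the $2s$ points. The projection $T_0\to(\mathbb A^s)^{2s}$ is smooth wherever $H^0(\mathcal N)\to\mathcal N|_D$ is surjective. We have $\chi(\mathcal N)=4h+s^2-4$, and hence
\[\chi(\mathcal N(-D))=4h-(s-2)^2\ge0.\]
By the theorem of Larson and Vogt, $H^1(\mathcal N(-D))=0$ at a general point of $T_0$. So the projection is smooth on a dense open set.

Let $T$ be the part of this open set where $v_1,\dots,v_s$ are linearly independent. We take $\LL=\OO_X(1)$, trivialized by the $v_j$, with the first $s$ points as inputs and the others as outputs. The matrix of this gate is determined by $v_{s+j}=\sum_iM_{ij}v_i$, and it is a smooth function of $(v_1,\dots,v_{2s})$ with surjective differential. Thus $\mu$ is smooth.
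\end{proof}

The map $\mu$ need not be surjective on $F$-points. We repair this with two correction terms which are cheap to compute.

\begin{lemma}\label{lem:decomp}
Let $k,l$ be positive multiples of $s$, and divide $M\in\Mat_{k\times l}(F)$ into $s\times s$ blocks $M_{\alpha\beta}$. There are matrices $U_\alpha,V_\beta,E\in\Mat_{s\times s}(F)$ without zero entries, scalars $t_{\alpha\beta}\in F^\times$, and points $\theta_{\alpha\beta}\in T(F)$ such that
\[M_{\alpha\beta}=\mu(\theta_{\alpha\beta})+U_\alpha V_\beta+t_{\alpha\beta}E\qquad\text{for all }\alpha,\beta.\]
\end{lemma}

\begin{proof}
The map $\mu$ is dominant and $T$ is geometrically irreducible. By Bertini's irreducibility theorem (\cite{Jouanolou}, \S6), the inverse image of a general line in $\Mat_{s\times s}$ is geometrically irreducible. So there is a dense open set $\mathcal U$ of pairs of matrices $(W,E)$ for which
\[T_{W,E}=\{(\theta,t)\in T\times\mathbb A^1\;|\;\mu(\theta)+tE=W\}\]
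is non-empty and geometrically irreducible. The map $t:T_{W,E}\to\mathbb A^1$ is a base change of $\mu$, hence smooth. Therefore the locus $t\ne0$ in $T_{W,E}$ is non-empty and geometrically integral.

For fixed $\alpha,\beta$, the map which sends the collection of all the matrices $U_{\alpha'},V_{\beta'},E$ to $(M_{\alpha\beta}-U_\alpha V_\beta,E)$ is surjective. As $F$ is infinite, we can choose these matrices over $F$, without zero entries, so that all the pairs lie in $\mathcal U$. For each pair, the corresponding variety $T_{W,E}$ has an $F$-point $(\theta_{\alpha\beta},t_{\alpha\beta})$ with $t_{\alpha\beta}\neq0$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Consider a family of gates over a smooth $F$-variety $S$, obtained by gluing families of smooth curves along disjoint sections. Suppose that its matrix map is smooth at $\sigma\in S(F)$. Then there is a smooth gate over $F$ with the same genus and the same matrix as the gate at $\sigma$.
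\end{lemma}

\begin{proof}
Let $\mathcal G$ be the algebraic stack of gates with the given genus and the given numbers of inputs and outputs. It is smooth over the stack of nodal curves. Indeed, smooth points, line bundles and trivializations deform without obstruction, and the vanishing condition is open. By \cite{LMB}, Th\'eor\`eme 6.3, there are a scheme $B$, a smooth morphism $B\to\mathcal G$, and a point $b\in B(F)$ mapping to the gate at $\sigma$. Then $B$ is smooth. The smoothing parameters $z_1,\dots,z_\delta$ of the nodes are part of a regular system of parameters of $\widehat\OO_{B,b}$.

Let $\nu$ be the matrix map of $B$. Every tangent vector of $S$ at $\sigma$ lifts to a tangent vector of $B$ at $b$. The lift is killed by all the $dz_i$, because the nodes persist over $S$. Hence $d\nu$ is surjective on $\bigcap_i\ker dz_i$, and so $(d\nu,dz_1,\dots,dz_\delta)$ is surjective.

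It follows that the fibre $\Phi=\nu^{-1}(\nu(b))$ is smooth at $b$ and that $z_1\cdots z_\delta\ne0$ in $\widehat\OO_{\Phi,b}$. The irreducible component of $\Phi$ through the smooth rational point $b$ is geometrically irreducible. It has a smooth dense open subset which parametrizes smooth gates, and this subset has an $F$-point.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let $k,l$ be positive multiples of $s\ge7$. Every $M\in\Mat_{k\times l}(F)$ is the matrix of a smooth gate over $F$ of genus at most
\[\frac{kl}4+\frac{3kl}s+3s(k+l).\]
\end{lemma}

\begin{proof}
Write $u\in F^k$ as $(u_\alpha)$ with $u_\alpha\in F^s$. By Lemma \ref{lem:decomp},
\begin{equation}
(uM)_\beta=\sum_\alpha u_\alpha\mu(\theta_{\alpha\beta})+\Big(\sum_\alpha u_\alpha U_\alpha\Big)V_\beta+\sum_\alpha t_{\alpha\beta}(u_\alpha E).\label{eq:circuit}
\end{equation}
We use two kinds of gates on $\mathbb P^1$. A \emph{copying gate} has $\LL=\OO$ and one input, whose value it repeats at every output. An \emph{adding gate} has $\LL=\OO(a-1)$, $a$ inputs and one output. By Lagrange interpolation and rescaling of the trivializations, it computes any prescribed linear form with non-zero coefficients.

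We compute (\ref{eq:circuit}) with the following gates:
\begin{enumerate}
\item a copying gate for each coordinate of $u$;
\item the $kl/s^2$ gates $\theta_{\alpha\beta}$;
\item an adding gate followed by a copying gate for each of the $s$ coordinates of $\sum_\alpha u_\alpha U_\alpha$, and for each of the $k$ coordinates of the vectors $u_\alpha E$;
\item an adding gate for each coordinate of $uM$.
\end{enumerate}
Each output is glued to the input which it feeds, and the line bundles are glued by their trivializations. The $k$ inputs in 1 and the $l$ outputs in 4 remain free. We obtain a geometrically connected nodal curve with a line bundle.

Consider the map which sends a collection of sections on the components to their differences at the nodes and their values at the free inputs. Use the values at all the inputs as coordinates. Since the wiring has no directed cycle, this map is unitriangular, hence bijective. The line bundle has no $H^1$ on any component. The normalization sequence now shows that we have a gate, and its matrix is $M$ by (\ref{eq:circuit}).

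We count the nodes by the inputs at which they lie. There are $kl/s$ in 2, there are $2ks+k+s$ in 3, and there are $2kl/s+sl$ in 4. The total is at most $3kl/s+3s(k+l)$. The genera of the components add up to at most $kl/4$, so the genus satisfies the stated bound.

Finally let the $\theta_{\alpha\beta}$ vary in $S=T^{kl/s^2}$, with all other components fixed. The matrix map of this family is a product of copies of $\mu$ followed by a translation, so it is smooth. Lemma \ref{lem:smooth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $l=n-k$. We first prove both inequalities with $F$ in place of $\Fq$.

After a permutation of the coordinates, an $[n,k]$ code is $\{(u,uM)\}$ for some $M\in\Mat_{k\times l}(F)$. Put $s=\max(7,\lceil\sqrt{\min(k,l)}\,\rceil)$. Add fewer than $s$ zero rows and fewer than $s$ zero columns to $M$ so that Lemma \ref{lem:circuit} applies. Then shorten at the added inputs and puncture at the added outputs. This gives a representation of the code of genus at most
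\[\frac{kl}4+O\Big(\frac{kl}s+sn\Big)=\frac{kl}4+O\big(n\sqrt{\min(k,l)}\big).\]

For the lower bound, fix a genus $g<(k-2)(l-2)/4$ and a degree in the range (\ref{eq:deg}). Over $\overline F$, the $n$-pointed curves of genus $g$ with a line bundle of this degree, trivialized at the points, form a Deligne--Mumford stack of finite type. Its dimension is
\[(3g-3+n)+g+(n-1)=4g+2n-4<kl.\]
Stratify it so that $h^0(\LL)$ and the rank of the evaluation map are constant. On each reduced stratum of rank $k$, the code defines a morphism to the Grassmannian of $k$-dimensional subspaces of $\overline F^{\,n}$, which has dimension $kl$. There are finitely many genera, degrees and strata, so all these codes lie in a proper closed subset. Since $F$ is infinite, some code over $F$ lies outside it.

It remains to pass to finite fields. In a representation of genus $g$ satisfying (\ref{eq:deg}), the curve is embedded by $(2g+1)P_1$, and $\LL\simeq\OO(D-gP_1)$ with $D$ effective of degree at most $3g+n$. Thus representations of bounded genus are parametrized by the rational points of a scheme of finite type over $\mathbb Z$. For fixed $n$ and $k$, the two inequalities are therefore expressed by a first-order sentence in the language of fields. If it failed for infinitely many $\Fq$, it would fail in a non-principal ultraproduct of these fields, by \L o\'s's theorem. Such an ultraproduct is perfect and pseudo-algebraically closed \cite{Ax}, which contradicts what we have proved.
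\end{proof}

\begin{remark}
Theorems \ref{thm:upper} and \ref{thm:lower} show that $g_q(n,k)$ has the exact order $k(n-k)$ when $q\ge n^\varepsilon$ and $\min(k,n-k)$ is large in terms of $\varepsilon$. For fixed $q$ a factor $\log n$ remains between the two bounds, and we do not remove it. It comes from Lemma \ref{lem:count}. If there were only $\exp(O(g))$ curves of genus $g$ over $\Fq$, the same count would give $g_q(n,k)\ge c\,k(n-k)-c'n\log n$, with $c,c'>0$ depending on $q$. This question on the number of curves is discussed in \cite{LT}.
\end{remark}

\vspace{3ex}

\noindent{\Large\bf Appendix}

\appendix

\section{Proof of Proposition \ref{prop:points}}

We use the Golod--Shafarevich criterion in the following form (\cite{Serre}, \cite{Schoof}). Let $K$ be a global function field and $S$ a non-empty finite set of its places. If the $S$-class group has $2$-rank at least $2+2\sqrt{|S|+1}$, then the maximal unramified pro-$2$ extension of $K$ in which $S$ splits completely is infinite.

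Take distinct monic irreducible polynomials $f_1,\dots,f_8\in\Fq[t]$ of degree 6. There are at least nine of these for every $q$. For $q$ odd, put $y_i^2=f_i$ and $y=y_1\cdots y_8$. For $q$ even, put $y_i^2+y_i=1/f_i$ and $y=y_1+\cdots+y_8$. Let
\[K=\Fq(t,y),\qquad K'=\Fq(t,y_1,\dots,y_8).\]
The genus of $K$ is 23 for $q$ odd and 47 for $q$ even.

The extension $K'/\Fq(t)$ has group $(\mathbb Z/2)^8$. It is ramified only at the $f_i$, and the infinite place splits completely. The inertia group at $f_i$ has order two and moves only $y_i$, so it acts non-trivially on $K$. Hence $K'/K$ is unramified with group $(\mathbb Z/2)^7$. Let $S$ consist of the two infinite places of $K$. By class field theory the $S$-class group has $2$-rank at least $7>2+2\sqrt3$, and the criterion applies.

An infinite pro-$2$ group has open subgroups of every index $2^i$. So $K$ has an unramified extension of degree $2^i$ in which $S$ splits completely. Its constant field is $\Fq$, it has at least $2^{i+1}$ rational places, and its genus is at most $46\cdot2^i+1$. For $n\ge2$ choose $i$ with $2^i<n\le2^{i+1}$. For $n=1$ take the projective line. \qed

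\section{Proof of Proposition \ref{prop:primes}}

Put $d=\deg H$ and $\delta=\deg\Delta$. Let $\mathrm{Cl}_\Delta$ be the group of divisors with support disjoint from $\Delta$, modulo the divisors of functions equal to 1 on $\Delta$. Its subgroup $\mathrm{Cl}^0_\Delta$ of degree zero has order at most
\[(1+\sqrt q)^{2g}q^\delta\le q^{3g+\delta}\le q^{d/4}.\]
Choose a non-zero function $w_0$ with $w_0|_\Delta=v$, and let $\kappa$ be the class of $H+\dv w_0$. It suffices to find two places in $\kappa$.

Fix a class of degree one, which exists by F.~K.~Schmidt's theorem. Extend each character $\chi$ of $\mathrm{Cl}^0_\Delta$ to $\mathrm{Cl}_\Delta$ by giving it the value 1 on this class. Put
\[S(\chi)=\sum_{\mathfrak p\notin\Delta,\ \deg\mathfrak p\mid d}\deg\mathfrak p\cdot\chi(\mathfrak p)^{d/\deg\mathfrak p}.\]
For $\chi\ne1$, the $L$-function of $\chi$ without the Euler factors at $\Delta$ is a polynomial of degree at most $2g-2+\delta$. By Weil's theorem its reciprocal roots have absolute value at most $\sqrt q$ (see \cite{Rosen}, Chapter 9). Together with the Hasse--Weil bound, this gives
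\[|S(\chi)|\le(2g+\delta+1)q^{d/2}\quad(\chi\neq1),\qquad|S(1)-q^d|\le(2g+\delta+1)q^{d/2}.\]
By orthogonality, the sum of $\deg\mathfrak p$ over the places with $(d/\deg\mathfrak p)\,\mathfrak p\in\kappa$ is at least $q^{3d/4}-(2g+\delta+1)q^{d/2}$. The places of degree less than $d$ contribute at most
\[\sum_{e\le d/2}|X(\mathbb F_{q^e})|\le d(g+1)q^{d/2}.\]
Hence the number $\nu$ of places in $\kappa$ satisfies $d\nu\ge q^{d/2}(q^{d/4}-d^2)$. Since $d\ge60$, we have $2^{d/4}\ge d^2+2d$, and so $\nu\ge2$. \qed

\section{Proof of Proposition \ref{prop:kummer}}

The order of $w$ is congruent to $\pm1$ modulo $m$ at the places of $E_0+E_1$, and to $0$ at all other places. Since $E_0\ne0$, the polynomial $y^m-w$ is irreducible over $\overline{\mathbb F}_q(X)$. Kummer theory (\cite{Stichtenoth}, Proposition 3.7.3) gives the stated ramification and
\[2g(Y)-2=m(2g(X)-2)+(m-1)\deg(E_0+E_1).\]
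This proves (i).

Over $\overline{\mathbb F}_q$, the divisor $\pi^*A_0+r\widetilde E_0$ is invariant under $y\mapsto\zeta y$ for every $m$-th root of unity $\zeta$. So a function $\sum_{i=0}^{m-1}f_iy^i$, with $f_i\in\Fq(X)$, lies in its Riemann--Roch space if and only if each term does. Put $\widetilde E_1=\frac1m\pi^*E_1$. We have
\[\dv y=\pi^*(A_1-A_0)+\widetilde E_1-\widetilde E_0.\]
For $f_i\ne0$ the condition on the $i$-th term is therefore
\[\pi^*(\dv f_i+A_i)+i\widetilde E_1+(r-i)\widetilde E_0\ge0.\]
The ramification index along $\widetilde E_0+\widetilde E_1$ is $m$, while $0\le i<m$ and $|r-i|<m$. Hence the condition is $\dv f_i+A_i\ge0$ if $i\le r$, and $\dv f_i+A_i\ge E_0$ if $i>r$. This proves (ii). \qed

\end{document}
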